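\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Levi}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stein Neighborhood Bases for Lipschitz Domains]{Stein Neighborhood Bases for Lipschitz Pseudoconvex Domains with Property $(P)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

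In \cite{DiFo77a}, Diederich and Fornaess constructed the worm domains, which show that the closure of a smooth bounded pseudoconvex domain in $\C^2$ need not have a basis of Stein neighborhoods. Such a basis does exist under additional hypotheses, for example when the boundary is real-analytic \cite{DiFo77c,DiFo78} or when there is a smooth defining function that is plurisubharmonic on the boundary \cite{FoHe08}.

Sibony \cite{Sib87} found a sufficient condition of a potential theoretic kind. He proved that the closure of a bounded pseudoconvex domain with $C^3$ boundary has a Stein neighborhood basis if the boundary is $B$-regular or, equivalently, has Catlin's Property $(P)$ \cite{Cat84}. For $C^3$ boundaries, McNeal's Property $(\tilde P)$ \cite{McN02}, which is implied by Property $(P)$, is also sufficient (see \cite{Sah12}). Neither the hypothesis nor the conclusion of Sibony's theorem refers to derivatives of the boundary, so one may ask how much boundary regularity the theorem requires. Harrington \cite{Har08b} showed that $C^1$ is enough under Property $(P)$. As far as we know, the question has remained open for rougher boundaries, including Lipschitz ones.

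The corresponding question on the inside of the domain is now well understood. Bounded plurisubharmonic exhaustion functions were constructed for $C^2$ boundaries in \cite{DiFo77b}, for $C^1$ boundaries in \cite{KeRo81}, and for Lipschitz boundaries in \cite{Dem87}, \cite{Har08a}, and \cite{Har17}. Recently, Wang and Yang \cite{WaYa26} (see also \cite{Harz26}) showed that in $\C^n$ it suffices for the boundary to be locally the graph of a continuous function. Under the same hypothesis, the closure of a pseudoconvex domain is locally polynomially convex \cite{NRS26}. These results might suggest that Sibony's theorem also holds for continuous boundaries. We will show that the correct class is exactly the class of Lipschitz boundaries.

Our main theorem gives the positive half of this statement. Definitions can be found in Section \ref{sec:notation}.

\begin{thm}
\label{thm:main}
  Let $\Omega$ be a relatively compact Stein domain with Lipschitz boundary in a complex manifold $X$. If $\partial\Omega$ has Property $(\tilde P)$, and in particular if it has Property $(P)$, then $\overline\Omega$ has a Stein neighborhood basis. More precisely, there is a constant $C>1$ such that for every sufficiently small $\eps>0$ there is a Stein open set $\Omega_\eps$ with
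  \begin{equation}
  \label{eq:uniform}
    \set{z\in X:\dist(z,\Omega)<C^{-1}\eps}\subset\Omega_\eps\subset\set{z\in X:\dist(z,\Omega)<C\eps}.
  \end{equation}
\end{thm}

\begin{rem}
  When $X$ is a Stein manifold or $\mathbb{CP}^n$, it is enough to assume that $\Omega$ is pseudoconvex, since it is then Stein by \cite{DoGr60} or \cite{Tak64}.
\end{rem}

A concave modulus of continuity $\sigma$ is either comparable to $t$ near the origin or satisfies $\sigma(t)/t\rightarrow\infty$. Theorem \ref{thm:main} fails for every modulus of the second kind:

\begin{thm}
\label{thm:counterexample}
  Let $n\geq 2$, and let $\sigma$ be a continuous, increasing, concave function on $[0,\infty)$ with $\sigma(0)=0$ and $\lim_{t\rightarrow 0^+}\sigma(t)/t=\infty$. Then there is a bounded pseudoconvex domain $\Omega\subset\C^n$ such that
  \begin{enumerate}
    \item \label{item:P} $\partial\Omega$ has Property $(P)$, and outside of a single circle it is smooth and strictly pseudoconvex;
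    \item \label{item:graph} near each boundary point, after a rigid motion, $\Omega$ is the region below the graph of a function with modulus of continuity $\sigma$;
    \item \label{item:hull} there is a nonempty open set, disjoint from $\overline\Omega$, that is contained in every pseudoconvex neighborhood of $\overline\Omega$.
  \end{enumerate}
\end{thm}

For example, if $\sigma(t)=t\log(1/t)$ near the origin, we obtain a counterexample whose boundary is H\"older continuous of every order less than one.

The neighborhoods in Theorem \ref{thm:main} are sublevel sets of a single defining function with a plurisubharmonic power. The admissible powers depend only on an angle $0<\gamma(\Omega)\leq\frac{\pi}{2}$ that measures the corners of the boundary. If the local graphs have Lipschitz constant $L$, then $\gamma(\Omega)\geq\arctan(1/L)$, and $\gamma(\Omega)=\frac{\pi}{2}$ for $C^1$ boundaries. The construction works on both sides of the boundary. We write $\omega$ for the fundamental form of a Hermitian metric on $X$.

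\begin{thm}
\label{thm:exponents}
  Let $\Omega$ be a relatively compact pseudoconvex domain with Lipschitz boundary in a complex manifold $X$, and suppose that $\partial\Omega$ has Property $(\tilde P)$. If
  \begin{equation}
  \label{eq:exponents}
    0<\eta_-<\frac{\pi}{2(\pi-\gamma(\Omega))}\quad\text{and}\quad\eta_+>\frac{\pi}{2\gamma(\Omega)},
  \end{equation}
  then there is a Lipschitz defining function $\rho$ on a neighborhood $U$ of $\partial\Omega$ such that, in the sense of currents,
  \begin{align*}
    i\ddbar(-(-\rho)^{\eta_-})&\geq(-\rho)^{\eta_-}\omega&&\text{on }U\cap\Omega,\\
    i\ddbar(\rho^{\eta_+})&\geq\rho^{\eta_+}\omega&&\text{on }U\backslash\overline\Omega.
  \end{align*}
\end{thm}

For smooth defining functions, the optimal values of $\eta_-$ and $\eta_+$ are known as the Diederich-Fornaess index and the Steinness index \cite{Yum19}; see \cite{Sib87} and \cite{Har19} for smooth domains with Property $(P)$. When the boundary has corners, neither bound in \eqref{eq:exponents} can be improved in general:

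\begin{prop}
\label{prop:sharp}
  For every $0<\gamma<\frac{\pi}{2}$ there is a bounded Lipschitz domain $\Omega\subset\C$ with $\gamma(\Omega)=\gamma$ such that $\partial\Omega$ has Property $(P)$ and the conclusion of Theorem \ref{thm:exponents} fails if $\eta_->\frac{\pi}{2(\pi-\gamma)}$ or $0<\eta_+<\frac{\pi}{2\gamma}$.
\end{prop}

Observe that $\eta_-$ can always be taken larger than $\frac12$. Berndtsson and Charpentier \cite{BeCh00} have shown that if a bounded Lipschitz pseudoconvex domain in $\C^n$ carries a plurisubharmonic function comparable to $-\dist(\cdot,\partial\Omega)^\eta$, then its Bergman projection is continuous on the $L^2$ Sobolev space $W^s(\Omega)$ for $0\leq s<\eta/2$. This gives an application of Theorem \ref{thm:exponents}:

\begin{cor}
\label{cor:bergman}
  Let $\Omega\subset\C^n$ be a bounded Lipschitz pseudoconvex domain whose boundary has Property $(\tilde P)$. Then the Bergman projection is continuous on $W^s(\Omega)$ for $0\leq s<\frac{\pi}{4(\pi-\gamma(\Omega))}$. This range contains $[0,\frac14]$ regardless of the Lipschitz constant.
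\end{cor}

Section \ref{sec:notation} contains our definitions and the classical results that we will quote. In Section \ref{sec:hessian}, we estimate the complex hessian of a power of a plurisubharmonic function multiplied by a weight. This device goes back to \cite{DiFo77b}.

Section \ref{sec:lipschitz} contains the local construction, which does not require Property $(\tilde P)$. Translations transverse to a rough boundary were used by Kerzman and Rosay \cite{KeRo81} and Demailly \cite{Dem87}. Harrington \cite{Har08a,Har17} obtained powers of a Lipschitz defining function inside the domain by taking a supremum over such translations, with the optimal translation comparable in length to the boundary distance. We also optimize over translations, but we allow the parameter $\tau$ to be complex, and we maximize the real part of a power of $\tau$ over those translations that carry a given point into the complement of $\Omega$. This works outside of $\Omega$ as well as inside, and it gives the sharp exponents. The plurisubharmonicity of the maximum is a local form of a principle from S{\l}odkowski's theory of analytic set-valued functions \cite{Slo81}. We prove it directly by moving analytic discs holomorphically in the graph direction; deformations of this kind also appear in \cite{WaYa26} and \cite{Harz26}.

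In Section \ref{sec:proof}, we patch the local functions to prove Theorems \ref{thm:main} and \ref{thm:exponents} and Corollary \ref{cor:bergman}. On overlapping charts these functions agree up to a bounded factor, so the error created by patching is bounded, and a single function provided by Property $(\tilde P)$ absorbs it.

Theorem \ref{thm:counterexample} and Proposition \ref{prop:sharp} are proven in Section \ref{sec:counterexamples}. The domain in Theorem \ref{thm:counterexample} is a relative of the worm domain, and we find its hull with a family of annuli, as in \cite{DiFo77a}. Its boundary contains no annulus, however. Instead, it has an inward cusp along a circle, and the cusp is narrow enough that arbitrarily thin annuli can reach across it.

\section{Notation and Definitions}
\label{sec:notation}

Let $X$ be a complex manifold of dimension $n$ with a Hermitian metric whose fundamental form is $\omega$. In $\C^n$ we take $\omega=i\ddbar\abs{z}^2$. Throughout, $\Omega\subset X$ is a relatively compact domain with nonempty boundary, and $\delta(z)=\dist(z,\partial\Omega)$ on both sides of the boundary. We call $\Omega$ pseudoconvex if every boundary point has a neighborhood whose intersection with $\Omega$ is Stein. For a $C^2$ function $f$ and a vector $\xi$ of type $(1,0)$, we write
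\[
  \Levi f(\xi)=\sum_{j,k=1}^n\frac{\partial^2f}{\partial z_j\partial\bar z_k}\xi_j\bar\xi_k.
\]

The boundary of $\Omega$ is Lipschitz if every $p\in\partial\Omega$ is the center of a holomorphic coordinate ball $B$ in which
\begin{equation}
\label{eq:graph}
  \Omega\cap B=\set{z\in B:\re z_n<\varphi(z',\im z_n)},
\end{equation}
where $z'=(z_1,\ldots,z_{n-1})$ and $\varphi$ is Lipschitz. We let $\gamma(\Omega)$ be the supremum of those $0<\gamma<\frac{\pi}{2}$ for which such coordinates can be chosen at every boundary point with
\begin{equation}
\label{eq:angle}
  \abs{\varphi(z',y_1)-\varphi(z',y_2)}\leq\abs{y_1-y_2}\cot\gamma.
\end{equation}
By compactness, $\gamma(\Omega)>0$. After shrinking $B$ and composing $\varphi$ with the nearest point projection onto the product of a closed ball and a closed interval, we may assume that $\varphi$ is Lipschitz and satisfies \eqref{eq:angle} on all of $\C^{n-1}\times\mathbb{R}$.

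By a Lipschitz defining function we mean a Lipschitz function $\rho$ on a neighborhood $U$ of $\partial\Omega$ that is negative on $U\cap\Omega$, positive on $U\backslash\overline\Omega$, and satisfies $C^{-1}\delta\leq\abs{\rho}\leq C\delta$ for some $C>1$.

A compact set $K\subset X$ has Property $(P)$ if for every $M>0$ there is a $C^2$ function $\lambda$ on a neighborhood of $K$ with $0\leq\lambda\leq 1$ and $i\ddbar\lambda\geq M\omega$. It has Property $(\tilde P)$ if for every $M>0$ there is a $C^2$ function $\lambda$ on a neighborhood of $K$ with
\begin{equation}
\label{eq:P_tilde}
  i\ddbar\lambda\geq M\omega\quad\text{and}\quad i\ddbar\lambda\geq i\partial\lambda\wedge\dbar\lambda.
\end{equation}
The neighborhoods may depend on $M$. Replacing $\lambda$ with $e^{\lambda-1}$ shows that $(P)$ implies $(\tilde P)$. Every compact subset of the zero set of a $C^2$ strictly plurisubharmonic function $f$ has Property $(P)$, as we see by taking $\lambda=\frac12+Nf$ with $N$ large.

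We will use the following standard results.
\begin{itemize}
  \item[(A)] (Continuity principle.) Let $G\subset\C^n$ be a pseudoconvex open set. Let $A_t$, for $t$ in an interval, be closed analytic discs or annuli such that $A_t$ and $\partial A_t$ vary continuously in the Hausdorff metric. If $\partial A_t\subset G$ for every $t$ and $A_t\subset G$ for some $t$, then $A_t\subset G$ for every $t$. This follows from the maximum principle, applied to a continuous plurisubharmonic exhaustion function for $G$.
  \item[(B)] (Docquier and Grauert \cite{DoGr60}.) A locally Stein open subset of a Stein manifold is Stein.
  \item[(C)] (Narasimhan \cite{Nar62}.) A complex manifold with a continuous exhaustion function that is strictly plurisubharmonic outside of a compact set is holomorphically convex. Hence it is Stein if it contains no compact analytic set of positive dimension.
  \item[(D)] (Sibony \cite{Sib87}; see also Chapter 4 of \cite{Str10}.) If a compact subset of $\C^n$ is a countable union of compact sets with Property $(P)$, then it has Property $(P)$.
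\end{itemize}

\begin{rem}
  For rough domains in $\C^n$, Property $(P)$ is sometimes formulated with functions $\lambda$ that are defined only on the part of $\Omega$ near the boundary. For Lipschitz boundaries this gives the same notion. Indeed, translating $\lambda$ slightly in the graph direction and mollifying shows that each boundary point has a compact neighborhood in $\partial\Omega$ with Property $(P)$ in our sense, and then (D) applies.
\end{rem}

\section{Hessian Computations}
\label{sec:hessian}

Raising a plurisubharmonic function to a suitable power creates enough positivity to control the cross terms that appear when we multiply by a weight.

\begin{lem}
\label{lem:weight}
  Let $u$ be a continuous plurisubharmonic function and let $\psi$ be a real-valued $C^2$ function on an open subset of $X$. Suppose that either $u>0$ and $q>1$, or $u<0$ and $0<q<1$. Set $v=\pm\abs{u}^qe^{\pm\psi}$, where $\pm$ is the sign of $u$. Then
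  \begin{equation}
  \label{eq:weight}
    i\ddbar v\geq\abs{v}\left(i\ddbar\psi-\frac{1}{\abs{q-1}}i\partial\psi\wedge\dbar\psi\right)
  \end{equation}
  in the sense of currents.
\end{lem}

\begin{proof}
  The inequality is local and is preserved under uniform limits in $u$, so after mollifying we may assume that $u$ is smooth. Fix $\xi$, and set $\alpha=u^{-1}\partial u(\xi)$ and $\beta=\partial\psi(\xi)$. Since $\pm(q-1)=\abs{q-1}$, differentiation gives
  \[
    \frac{\Levi v(\xi)}{\abs{v}}=q\frac{\Levi u(\xi)}{\abs{u}}+\Levi\psi(\xi)+q\abs{q-1}\abs{\alpha}^2+2q\re(\alpha\bar\beta)\pm\abs{\beta}^2.
  \]
  The first term on the right is nonnegative. After completing the square in $\alpha$, the sum of the last three terms is at least
  \[
    \left(\pm 1-\frac{q}{\abs{q-1}}\right)\abs{\beta}^2=-\frac{\abs{\beta}^2}{\abs{q-1}},
  \]
  and \eqref{eq:weight} follows.
\end{proof}

We will also need to carry a lower bound for the hessian through a maximum.

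\begin{lem}
\label{lem:maximum}
  Let $v_1,\ldots,v_m$ be continuous nonvanishing functions on an open subset of $X$ with $i\ddbar v_j\geq 2\abs{v_j}\omega$. Then $v=\max_jv_j$ satisfies $i\ddbar v\geq\abs{v}\omega$.
\end{lem}

\begin{proof}
  Near a given point $z$, we may discard those $j$ for which $v_j(z)<v(z)$. Choose a smooth function $f$ with $i\ddbar f=\frac32\abs{v(z)}\omega$ at $z$. Near $z$, each remaining $v_j-f$ is plurisubharmonic, so $v-f$ is as well. Hence $i\ddbar v\geq i\ddbar f\geq\abs{v}\omega$ near $z$.
\end{proof}

\section{Lipschitz Graphs}
\label{sec:lipschitz}

In this section $\Omega$ is pseudoconvex, and we fix $p\in\partial\Omega$ and coordinates satisfying \eqref{eq:graph} and \eqref{eq:angle} for some $0<\gamma<\frac{\pi}{2}$. We take $B$ small enough that $\Omega\cap B$ is Stein. Set
\[
  h(z)=\re z_n-\varphi(z',\im z_n)\quad\text{and}\quad e_n=(0,\ldots,0,1),
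\]
and let $L$ be a Lipschitz constant for $h$ on $\C^n$. For real $s$ we have $h(z+se_n)=h(z)+s$. The Euclidean distance from $z$ to $\set{h=0}$ therefore lies between $L^{-1}\abs{h(z)}$ and $\abs{h(z)}$, so $\abs{h}$ is comparable to $\delta$ near $p$.

We write complex numbers as $\tau=\abs{\tau}e^{i\theta}$ with $\abs{\theta}\leq\pi$. From \eqref{eq:angle},
\begin{equation}
\label{eq:translation}
  h(z-\tau e_n)\leq h(z)-\re\tau+\abs{\im\tau}\cot\gamma=h(z)-\abs{\tau}\frac{\sin(\gamma-\abs{\theta})}{\sin\gamma}.
\end{equation}
The translations that carry $z$ to a point on or above the graph form the closed set
\[
  F_z=\set{\tau\in\C:h(z-\tau e_n)\geq 0}.
\]
Note that the real number $h(z)$ always belongs to $F_z$.

We treat the two sides of the boundary together. In the \emph{exterior case}, we let $D=\set{h>0}$, fix $a>\frac{\pi}{2\gamma}$, and define
\[
  g(\tau)=\begin{cases}\abs{\tau}^a\cos(a\theta)&\abs{\theta}<\frac{\pi}{2a},\\0&\text{otherwise}.\end{cases}
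\]
In the \emph{interior case}, we let $D=\set{h<0}$, fix $0<a<\frac{\pi}{2(\pi-\gamma)}$, and define
\[
  g(\tau)=-\abs{\tau}^a\cos(a(\pi-\abs{\theta})).
\]
In either case, $g$ is continuous on $\C$ and locally Lipschitz on $\C\backslash\set{0}$, with $\abs{\nabla g(\tau)}\leq a\abs{\tau}^{a-1}$ almost everywhere. For $z\in D$, set
\begin{equation}
\label{eq:u_defn}
  u(z)=\sup_{\tau\in F_z}g(\tau).
\end{equation}
Our first task is to locate the optimal translations.

\begin{lem}
\label{lem:maximizer}
  There is a constant $C>1$ such that for every $z\in D$, the number $u(z)$ has the same sign as $h(z)$ and
  \begin{equation}
  \label{eq:u_size}
    C^{-1}\abs{h(z)}^a\leq\abs{u(z)}\leq C\abs{h(z)}^a.
  \end{equation}
  The supremum in \eqref{eq:u_defn} is attained. Every maximizer $\tau$ satisfies
  \begin{equation}
  \label{eq:tau_size}
    C^{-1}\abs{h(z)}\leq\abs{\tau}\leq C\abs{h(z)},
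  \end{equation}
  and near $\tau$ the function $g$ is the real part of a holomorphic function with nonvanishing derivative.
\end{lem}

\begin{proof}
  It suffices to take the supremum over the nonempty closed set
  \[
    K=\set{\tau\in F_z:g(\tau)\geq g(h(z))}.
  \]

  In the exterior case, $g(h(z))=h(z)^a>0$. Hence every $\tau\in K$ satisfies $\abs{\theta}<\frac{\pi}{2a}<\gamma$ and $\abs{\tau}\geq h(z)$, and $g=\re\tau^a$ near $K$. By \eqref{eq:translation},
  \[
    \abs{\tau}\leq\frac{\sin\gamma}{\sin(\gamma-\frac{\pi}{2a})}h(z)\quad\text{on }K.
  \]
  Thus $K$ is compact, and $h(z)^a\leq u(z)\leq\max_K\abs{\tau}^a$.

  In the interior case, \eqref{eq:translation} shows that every $\tau\in F_z$ satisfies
  \[
    \abs{\tau}\sin(\abs{\theta}-\gamma)\geq\abs{h(z)}\sin\gamma>0.
  \]
  Hence $\abs{\theta}>\gamma$ and $\abs{\tau}\geq\abs{h(z)}\sin\gamma$ on $F_z$. It follows that $g=-\re(-\tau)^a$ near $F_z$, and that $g(\tau)\leq-c\abs{\tau}^a$ on $F_z$, where $c=\cos(a(\pi-\gamma))>0$. Since $g(h(z))=-\abs{h(z)}^a$, we have $\abs{\tau}\leq c^{-1/a}\abs{h(z)}$ on $K$. Thus $K$ is again compact, and
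  \[
    -\abs{h(z)}^a\leq u(z)\leq-c(\abs{h(z)}\sin\gamma)^a.\qedhere
  \]
\end{proof}

\begin{lem}
\label{lem:u_lipschitz}
  The function $\abs{u}^{1/a}$ is locally Lipschitz on $D$ with bounded gradient.
\end{lem}

\begin{proof}
  Let $z,\tilde z\in D$, let $\tau$ be a maximizer for $z$, and set $s=L\abs{z-\tilde z}$. Then
  \[
    h(\tilde z-(\tau-s)e_n)=h(\tilde z-\tau e_n)+s\geq h(z-\tau e_n)\geq 0,
  \]
  so $\tau-s\in F_{\tilde z}$. If $s\leq(2C)^{-1}\abs{h(z)}$, then by \eqref{eq:tau_size} every point of the segment from $\tau$ to $\tau-s$ has modulus comparable to $\abs{h(z)}$. Our bound for $\nabla g$ now gives
  \[
    u(\tilde z)\geq g(\tau-s)\geq u(z)-C'\abs{h(z)}^{a-1}\abs{z-\tilde z},
  \]
  with $C'$ independent of $z$ and $\tilde z$. Exchanging the two points, we see that $u$ is locally Lipschitz with $\abs{\nabla u}\leq C'\abs{h}^{a-1}$ almost everywhere. The lemma follows from \eqref{eq:u_size} and the chain rule.
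\end{proof}

Pseudoconvexity enters only in the next step.

\begin{lem}
\label{lem:u_psh}
  There is a ball $B'\subset B$ centered at $p$ such that $u$ is plurisubharmonic on $D\cap B'$.
\end{lem}

\begin{proof}
  Since $h$ vanishes at $p$, \eqref{eq:tau_size} allows us to choose $B'$ so that $z-\tau e_n\in B$ whenever $z\in D\cap B'$ and $\tau$ is a maximizer for $z$.

  Suppose that the continuous function $u$ is not plurisubharmonic on $D\cap B'$. Then there is a closed affine disc $\zeta\mapsto z(\zeta)$ in $D\cap B'$ on which $u(z(\zeta))$ somewhere exceeds the harmonic function $H$ with the same boundary values. For $\eps>0$ sufficiently small, $u(z(\zeta))-H(\zeta)+\eps\abs{\zeta}^2$ attains its maximum at an interior point $\zeta_0$. Since $\abs{\zeta}^2-\abs{\zeta-\zeta_0}^2$ is harmonic, there is a holomorphic function $f$ near $\zeta_0$ with
  \begin{equation}
  \label{eq:touching}
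    u(z(\zeta))\leq\re f(\zeta)-\eps\abs{\zeta-\zeta_0}^2,
  \end{equation}
  where equality holds at $\zeta_0$.

  Let $\tau_0$ be a maximizer for $z(\zeta_0)$. By Lemma \ref{lem:maximizer}, $g=\re G$ near $\tau_0$ for some local biholomorphism $G$. After adding an imaginary constant to $f$, we have $f(\zeta_0)=G(\tau_0)$. For $R>0$ sufficiently small, $0\leq s\leq R$, and $\abs{\zeta-\zeta_0}\leq R$, we may therefore define
  \[
    \tau_s(\zeta)=G^{-1}(f(\zeta)+s)\quad\text{and}\quad\Phi_s(\zeta)=z(\zeta)-\tau_s(\zeta)e_n\in B.
  \]
  From \eqref{eq:touching},
  \[
    g(\tau_s(\zeta))=\re f(\zeta)+s\geq u(z(\zeta))+s+\eps\abs{\zeta-\zeta_0}^2.
  \]
  Unless $s=0$ and $\zeta=\zeta_0$, this implies that $\tau_s(\zeta)\notin F_{z(\zeta)}$, which means that $\Phi_s(\zeta)\in\Omega\cap B$. On the other hand, $\tau_0\in F_{z(\zeta_0)}$, so $\Phi_0(\zeta_0)\notin\Omega$. The discs $\Phi_s$ contradict the continuity principle (A) for $\Omega\cap B$.
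\end{proof}

We collect these lemmas in a form that does not refer to coordinates.

\begin{cor}
\label{cor:local}
  Let $\Omega\subset X$ be a relatively compact pseudoconvex domain with Lipschitz boundary. Suppose that either $D=X\backslash\overline\Omega$ and $a>\frac{\pi}{2\gamma(\Omega)}$, or $D=\Omega$ and $0<a<\frac{\pi}{2(\pi-\gamma(\Omega))}$. Then every $p\in\partial\Omega$ has a neighborhood $V$ with a plurisubharmonic function $u$ on $V\cap D$, positive in the first case and negative in the second, such that $\abs{u}^{1/a}$ is comparable to $\delta$ and is locally Lipschitz with bounded gradient.
\end{cor}

\begin{proof}
  Apply the preceding lemmas with $\gamma<\gamma(\Omega)$ sufficiently close to $\gamma(\Omega)$.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:proof}

We first construct the defining function, and then show that its sublevel sets are Stein.

\begin{proof}[Proof of Theorem \ref{thm:exponents}]
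  We work on one side of the boundary at a time. Either $D=X\backslash\overline\Omega$ and $\eta=\eta_+$, in which case we read the upper signs below, or $D=\Omega$ and $\eta=\eta_-$, in which case we read the lower signs. By \eqref{eq:exponents}, we may choose $a$ as in Corollary \ref{cor:local} so that $q=\eta/a$ satisfies $\pm(q-1)>0$. Set $b=\abs{q-1}$.

  Choose finitely many open sets $V_j'\Subset V_j$ such that the $V_j'$ cover $\partial\Omega$ and Corollary \ref{cor:local} provides a function $u_j$ on $V_j\cap D$. For some $C>1$, we have
  \begin{equation}
  \label{eq:comparable}
    C^{-1}\delta^\eta\leq\abs{u_j}^q\leq C\delta^\eta\quad\text{on }V_j\cap D
  \end{equation}
  for every $j$. Let $\chi_j$ be a smooth function with compact support in $V_j$ that equals $3\log C$ on $V_j'$. There is a constant $N>0$ such that
  \[
    i\ddbar\chi_j-\frac{2}{b}i\partial\chi_j\wedge\dbar\chi_j\geq-N\omega
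  \]
  for every $j$. With these choices fixed, let $\lambda$ satisfy \eqref{eq:P_tilde} near $\partial\Omega$ with $M=8(N+2)/b$. Let $U$ be a neighborhood of $\partial\Omega$ that is relatively compact in both $\bigcup_jV_j'$ and the domain of $\lambda$. On $U$, the functions $\psi_j=\chi_j+\frac{b}{4}\lambda$ satisfy
  \begin{align*}
    i\ddbar\psi_j-\frac{1}{b}i\partial\psi_j\wedge\dbar\psi_j
    &\geq\frac{b}{4}i\ddbar\lambda-\frac{b}{8}i\partial\lambda\wedge\dbar\lambda-N\omega\\
    &\geq\frac{b}{8}i\ddbar\lambda-N\omega\geq 2\omega.
  \end{align*}
  If we set $v_j=\pm\abs{u_j}^qe^{\pm\psi_j}$, then Lemma \ref{lem:weight} gives $i\ddbar v_j\geq 2\abs{v_j}\omega$ on $U\cap V_j\cap D$.

  For $z\in U\cap D$, define
  \[
    v(z)=\max_{\set{j:z\in V_j}}v_j(z).
  \]
  Suppose that $z\in V_j\backslash\supp\chi_j$, and choose $k$ with $z\in V_k'$. Then $\psi_k(z)-\psi_j(z)=3\log C$. By \eqref{eq:comparable}, $\abs{v_k(z)}\geq C\abs{v_j(z)}$ outside of $\Omega$, where both functions are positive, and $\abs{v_k(z)}\leq C^{-1}\abs{v_j(z)}$ inside of $\Omega$, where both are negative. In either case, $v_j(z)<v_k(z)$. Hence, near any point $z_0\in U\cap D$, the function $v$ is the maximum of those $v_j$ for which $z_0\in\supp\chi_j$, and each of these is defined on a full neighborhood of $z_0$. By Lemma \ref{lem:maximum},
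  \begin{equation}
  \label{eq:v_psh}
    i\ddbar v\geq\abs{v}\omega\quad\text{on }U\cap D.
  \end{equation}

  Set $\rho=\pm\abs{v}^{1/\eta}$ on $U\cap D$. Locally, $\rho$ is a maximum of some of the functions $\pm\abs{u_j}^{1/a}e^{\pm\psi_j/\eta}$. Since each $\psi_j$ and its gradient are bounded on $U$, Corollary \ref{cor:local} implies that $\abs{\rho}$ is comparable to $\delta$ and that $\rho$ is locally Lipschitz on $U\cap D$ with bounded gradient.

  Now carry out this construction on both sides, intersect the two neighborhoods $U$, and set $\rho=0$ on $\partial\Omega$. Consider a short geodesic segment in $U$. If it misses $\partial\Omega$, then the gradient bound controls the change in $\rho$ between its endpoints. If it meets $\partial\Omega$, then $\abs{\rho}$ is bounded at both endpoints by a fixed multiple of its length. Hence $\rho$ is Lipschitz after we shrink $U$, and \eqref{eq:v_psh} gives the required estimates.
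\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\rho$ and $U$ be given by Theorem \ref{thm:exponents}, with $C^{-1}\delta\leq\abs{\rho}\leq C\delta$. Define $v=\rho^{\eta_+}$ on $U\backslash\overline\Omega$ and $v=0$ on $\overline\Omega$. Then $v$ is continuous and nonnegative on $\Omega\cup U$, and it is strictly plurisubharmonic wherever it is positive. The sub-mean-value inequality is trivial at the zeros of $v$, so $v$ is plurisubharmonic on $\Omega\cup U$.

  Let $\eps>0$ be small enough that $\set{\delta\leq C\eps}$ is a compact subset of $U$, and set
  \[
    \Omega_\eps=\set{z\in\Omega\cup U:v(z)<\eps^{\eta_+}}.
  \]
  Then \eqref{eq:uniform} holds, and $\Omega_\eps$ is relatively compact in $\Omega\cup U$. The function $v+(\eps^{\eta_+}-v)^{-1}$ is a continuous exhaustion function for $\Omega_\eps$ that is strictly plurisubharmonic outside of $\overline\Omega$. By (C), it remains to show that $\Omega_\eps$ contains no irreducible compact analytic set $Y$ of positive dimension.

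  Suppose that $Y$ is such a set. By the maximum principle, $v$ is constant on $Y$, and by strict plurisubharmonicity this constant is zero. Hence $Y\subset\overline\Omega$. Since $\Omega$ is Stein, $Y$ must meet $\partial\Omega$. Let $p$ be any point of $Y\cap\partial\Omega$, and let $u$ be the function constructed near $p$ in the interior case of Section \ref{sec:lipschitz}. By \eqref{eq:u_size}, $u$ extends continuously by zero to $\partial\Omega$. On a fixed neighborhood of $p$ in $Y$, the functions $u(z-se_n)$ are plurisubharmonic for small $s>0$ and converge uniformly to $u$ as $s\rightarrow 0^+$. Therefore $u|_Y$ is plurisubharmonic near $p$. It attains its maximum at $p$, so it vanishes near $p$. Since $u<0$ in $\Omega$, this shows that $Y\cap\partial\Omega$ is open in $Y$. It is also closed, so $Y\subset\partial\Omega$. This is impossible, because \eqref{eq:P_tilde} provides a strictly plurisubharmonic function near $\partial\Omega$.
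\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bergman}]
  Choose $\eta_->2s$ satisfying \eqref{eq:exponents}, and let $\rho$ be given by Theorem \ref{thm:exponents}. For $\eps>0$ sufficiently small, $\max\set{-(-\rho)^{\eta_-},-\eps}$ extends by the constant $-\eps$ to a plurisubharmonic function on $\Omega$ that is comparable to $-\delta^{\eta_-}$. The theorem of \cite{BeCh00} quoted in the introduction now applies.
\end{proof}

\section{Counterexamples}
\label{sec:counterexamples}

Let $n$ and $\sigma$ be as in Theorem \ref{thm:counterexample}. Our domain depends on two auxiliary functions. The first, $\kappa$, determines the opening of the cusp and must tend to zero slowly. Choose a strictly decreasing sequence $1>t_1>t_2>\cdots$ converging to zero such that $t/\sigma(t)\leq 4^{-j-1}$ for $0<t\leq t_j$. Choose $0<\eps_j\leq\frac14$ with $t_{j+1}^{\eps_j}\geq\frac12$, and set
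\[
  \kappa(t)=t^{1/4}+\sum_{j=1}^\infty 2^{-j}t^{\eps_j}.
\]
This is an increasing homeomorphism of $[0,\infty)$. The function $k(s)=\kappa(e^s)$ is smooth, with $k'>0$ and $k''>0$, and for $t>0$ we have
\begin{equation}
\label{eq:kappa}
  t\leq\kappa(t)^4\quad\text{and}\quad 0<4t\kappa'(t)\leq\kappa(t).
\end{equation}
Since $\kappa\geq 2^{-j-1}$ on $[t_{j+1},t_j]$, we also have
\begin{equation}
\label{eq:kappa_sigma}
  t\leq\kappa(t)^2\sigma(t)\quad\text{for }0<t\leq t_1.
\end{equation}

The second function, $\mu$, must be very flat. Let $\mu''$ be a smooth even function on $\mathbb{R}$ with $0<\mu''(y)\leq\kappa^{-1}(\abs{y}/8)$ for $y\neq 0$; a sum of bump functions with sufficiently small coefficients will do. Integrate twice, with $\mu(0)=\mu'(0)=0$. Then $\mu$ is smooth, even, and convex, it vanishes only at the origin, and
\begin{equation}
\label{eq:mu}
  \mu(8\kappa(t))\leq t\quad\text{whenever }8\kappa(t)\leq 1.
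\end{equation}

Write points of $\C^n$ as $z=(z_1,z_2,z'')$, where $z''$ is absent if $n=2$. For $z_1\neq 0$, set
\[
  w=z_1z_2-1\quad\text{and}\quad y=\log\abs{z_1}.
\]
Then $(z_1,w,z'')$ are global holomorphic coordinates on $\set{z_1\neq 0}$. Define
\begin{equation}
\label{eq:r_defn}
  r=\re(we^{-iy})-\abs{w}+2\abs{w}\left(\kappa(\abs{w})^2+\frac{y^2}{64}\right)+2\mu(y)^4+2\abs{z''}^2,
\end{equation}
and let
\[
  \Omega=\set{z\in\C^n:z_1\neq 0\text{ and }r(z)<0}.
\]
On $\set{w=0}$ we have $r\geq 0$, with equality precisely on the circle
\[
  \Gamma=\set{w=0,\ y=0,\ z''=0}=\set{(e^{ix},e^{-ix},0):x\in\mathbb{R}}.
\]
When $w\neq 0$, write $we^{-iy}=e^{s+i\phi}$ with $s\in\mathbb{R}$ and $0\leq\phi<2\pi$. Then $r=2\abs{w}(Q^2-S^2)$, where
\begin{equation}
\label{eq:SQ}
  S=\sin\frac{\phi}{2}\quad\text{and}\quad Q=\left(k(s)^2+\frac{y^2}{64}+e^{-s}\mu(y)^4+e^{-s}\abs{z''}^2\right)^{1/2}.
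\end{equation}
Thus $\Omega=\set{w\neq 0,\ Q<S}$. Since $Q>0$, we have $0<\phi<2\pi$ on $\set{r\leq 0}\backslash\Gamma$, so $\phi$, $S$, and $Q$ are smooth near this set.

Statement \eqref{item:P} of Theorem \ref{thm:counterexample} is contained in the following lemma.

\begin{lem}
\label{lem:example_pseudoconvex}
  $\Omega$ is a bounded pseudoconvex domain with $\partial\Omega=\set{r=0}$. The boundary is smooth and strictly pseudoconvex outside of $\Gamma$, and it has Property $(P)$.
\end{lem}

\begin{proof}
  The inequality $Q\leq 1$ implies $\abs{y}\leq 8$, $\abs{w}\leq 1$, and $\abs{z''}\leq 1$, so $\set{r\leq 0}$ is a compact subset of $\set{z_1\neq 0}$. We use $(\arg z_1,y,s,\phi,z'')$ as real coordinates. Starting from any point of $\Omega$, we can shrink $y$ and $z''$ to zero and then move $\phi$ to $\pi$ without leaving $\Omega$. We arrive in the connected set $\set{y=0,\ z''=0,\ \phi=\pi,\ k(s)<1}$, which lies in $\Omega$ and has $\Gamma$ in its closure. Hence $\Omega$ is connected and $\Gamma\subset\partial\Omega$.

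  In these coordinates, $S$ depends only on $\phi$. If the derivatives of $Q$ in $y$ and $z''$ vanish, then $y=0$ and $z''=0$, and in this case $\frac{\partial Q}{\partial s}=k'(s)>0$. Hence $d(Q-S)\neq 0$ on $\set{r=0}\backslash\Gamma$. This shows that $\partial\Omega=\set{r=0}$ and that $Q-S$ is a smooth defining function away from $\Gamma$.

  We claim that $Q-S$ is strictly plurisubharmonic at each point of $\partial\Omega\backslash\Gamma$. The functions $s$, $y$, and $\phi$ are pluriharmonic. For $\xi\neq 0$, set $\alpha=\partial s(\xi)$ and $\beta=\partial y(\xi)$. Since $s+i(\phi+y)$ is holomorphic, $\partial\phi(\xi)=-i\alpha-\beta$, so
  \begin{equation}
  \label{eq:levi_S}
    -\Levi S(\xi)=\frac{S}{4}\abs{\alpha-i\beta}^2.
  \end{equation}
  Let $f=e^{-s/2}\mu(y)^2$. Since $\mu\mu''\geq 0$,
  \[
    e^{s/2}\Levi f(\xi)\geq\frac{\mu^2}{4}\abs{\alpha}^2-2\mu\mu'\re(\alpha\bar\beta)+2(\mu')^2\abs{\beta}^2.
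  \]
  If $\tilde\alpha=\alpha-\frac{i}{2}\beta$, then $\abs{\alpha}^2+\abs{\alpha-i\beta}^2\geq 2\abs{\tilde\alpha}^2$ and $\re(\alpha\bar\beta)=\re(\tilde\alpha\bar\beta)$. Therefore
  \begin{equation}
  \label{eq:levi_f}
    \Levi f(\xi)+\frac{f}{4}\abs{\alpha-i\beta}^2\geq\frac12e^{-s/2}\abs{\mu\tilde\alpha-2\mu'\beta}^2\geq 0.
  \end{equation}
  For any local branch of the square root, $Q$ is the Euclidean length of the vector $(k(s),f,y/8,z''/\sqrt{w})$. All real components of this vector except the first two are pluriharmonic. Convexity of the Euclidean length and \eqref{eq:levi_f} give
  \[
    Q\,\Levi Q(\xi)\geq kk''\abs{\alpha}^2+f\,\Levi f(\xi)\geq kk''\abs{\alpha}^2-\frac{f^2}{4}\abs{\alpha-i\beta}^2.
  \]
  On the boundary we have $S=Q$. Since $Q^2-f^2\geq k^2$, \eqref{eq:levi_S} yields
  \[
    Q\,\Levi(Q-S)(\xi)\geq kk''\abs{\alpha}^2+\frac{k^2}{4}\abs{\alpha-i\beta}^2.
  \]
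  This is positive unless $\alpha=\beta=0$. In the remaining case, $\xi$ has only $z''$ components. With $z_1$ and $w$ fixed, $S$ is constant and $Q$ has the form $(c_1+c_2\abs{z''}^2)^{1/2}$ with $c_1,c_2>0$, whose real hessian is positive definite. This proves the claim.

  It follows that $\Omega$ is a locally Stein open subset of the Stein manifold $\set{z_1\neq 0,\ w\neq 0}$, so it is Stein by (B). The claim also shows that every compact subset of $\partial\Omega\backslash\Gamma$ has Property $(P)$. The same is true of $\Gamma$, which is the zero set of the strictly plurisubharmonic function $y^2+\abs{w}^2+\abs{z''}^2$. By (D), $\partial\Omega$ has Property $(P)$.
\end{proof}

We turn to statement \eqref{item:graph}. The cusp points in the direction $\arg w=y$, which rotates as $y$ varies. We need a constant vector in $\C^n$ that follows this rotation to first order, and the term $y^2/64$ in \eqref{eq:r_defn} will absorb the remaining error.

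\begin{lem}
\label{lem:example_transverse}
  Let $p=(1,1,0)\in\Gamma$ and $\nu=\left(\frac{1-i}{2},\frac{1+i}{2},0\right)$. There are a ball $B$ centered at $p$ and a constant $c>0$ such that the real directional derivative $D_{\nu+v}r(z)$ is positive whenever $z\in B\cap\partial\Omega\backslash\Gamma$ and $v\in\C^n$ satisfies $\abs{v}\leq c\kappa(\abs{w(z)})$.
\end{lem}

\begin{proof}
  All asymptotic notation refers to the limit $z\rightarrow p$ in $\partial\Omega\backslash\Gamma$, where $S=Q\leq 1$. We abbreviate $\kappa=\kappa(\abs{w})$. From \eqref{eq:kappa} and \eqref{eq:SQ},
  \begin{equation}
  \label{eq:small}
    \kappa\leq Q,\qquad\abs{y}\leq 8Q,\qquad\abs{z''}\leq Q,\qquad\abs{w}\leq\kappa^3Q=o(Q).
  \end{equation}
  Set $W=we^{-iy}$ and $b=2\kappa^2+4\abs{w}\kappa\kappa'+y^2/32$. Then $0\leq b\leq 3\kappa^2+y^2/32$, so $b=o(1)$ and $b\leq 3Q^2$. Differentiating \eqref{eq:r_defn}, we obtain
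  \begin{multline}
  \label{eq:dr}
    dr=(1-(1-b)\cos\phi)\,d\re W-(1-b)\sin\phi\,d\im W\\
    +\left(\frac{\abs{w}y}{16}+8\mu^3\mu'\right)dy+2\,d\abs{z''}^2.
  \end{multline}
  The first coefficient equals $2(1-b)Q^2+b$, and $\abs{\sin\phi}\leq 2Q$. Since $\mu^3\mu'=O(\abs{y}^7)$, \eqref{eq:small} shows that the coefficient of $dy$ is $o(Q^2)$. In particular,
  \begin{equation}
  \label{eq:gradient}
    \abs{\nabla r}=O(Q).
  \end{equation}

  Near $p$, write $z_1=e^{i\zeta}$ with $\zeta=x-iy$ close to zero. Since $z_2=(1+w)e^{-i\zeta}$,
  \[
    D_\nu w=\frac{1-i}{2}z_2+\frac{1+i}{2}z_1=\cos\zeta-\sin\zeta+O(\abs{w}),
  \]
  and hence
  \[
    D_\nu W=e^{-iy}(\cos\zeta-\sin\zeta)+O(\abs{w}).
  \]
  The smooth function $e^{-iy}(\cos\zeta-\sin\zeta)$ is real when $y=0$. At $\zeta=0$, its value is $1$ and its derivative in $y$ is $-i+i=0$. Its imaginary part is therefore $o(\abs{y})$. Using \eqref{eq:small}, we conclude that $D_\nu\re W=1+o(1)$ and $D_\nu\im W=o(Q)$. Since $\nu$ has no $z''$ component, \eqref{eq:dr} gives
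  \[
    D_\nu r\geq(2-o(1))Q^2.
  \]
  Together with \eqref{eq:gradient}, this shows that $D_{\nu+v}r\geq Q^2-C\abs{v}Q$ near $p$ for some $C>0$. Since $\kappa\leq Q$, we may take $c=(2C)^{-1}$.
\end{proof}

\begin{lem}
\label{lem:example_graph}
  Near each boundary point, after a rigid motion, $\Omega$ is the region below the graph of a function with modulus of continuity $\sigma$.
\end{lem}

\begin{proof}
  This is clear at smooth boundary points, since $\sigma(t)/t\rightarrow\infty$. The unitary maps $z\mapsto(e^{ix}z_1,e^{-ix}z_2,z'')$ preserve $\Omega$ and act transitively on $\Gamma$, so it suffices to consider $p=(1,1,0)$. Let $\nu$, $B$, and $c$ be as in Lemma \ref{lem:example_transverse}, and let $F=\set{r\geq 0}$. Since $D_\nu w(p)=1$, we may shrink $B$ so that
  \begin{equation}
  \label{eq:speed}
    \frac12\leq D_{\xi}\re w\leq 2\quad\text{on }B
  \end{equation}
  for all $\xi$ sufficiently close to $\nu$.

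  Consider a segment in $B\backslash\Gamma$ with direction $\nu+v$, where $\abs{v}\leq c\kappa(\abs{w})$ along the whole segment. The derivative of $r$ along the segment is positive at each zero of $r$, so if the segment starts in $F$, then it remains in $F$. When $v=0$, this also holds for segments in $B$ that meet $\Gamma$. Indeed, $F$ is the closure of $\set{r>0}$ near $p$ (at a point of $\Gamma$, vary $y$ while keeping $w=0$), and $\Gamma+\mathbb{R}\nu$ is nowhere dense. We may therefore approximate the initial point by points of $F$ whose lines in the direction $\nu$ miss $\Gamma$, and pass to the limit.

  We claim that for all $z\in F$ sufficiently close to $p$ and all sufficiently small $t>0$,
  \begin{equation}
  \label{eq:cusp}
    z+9t\nu+v\in F\quad\text{whenever }\abs{v}\leq ct\kappa(t).
  \end{equation}
  If $\re w(z)\leq-3t$, we first move with velocity $\nu+v/t$ for time $t$, and then with velocity $\nu$ for time $8t$. If $\re w(z)>-3t$, we make these two moves in the opposite order. By \eqref{eq:speed}, during the move with velocity $\nu+v/t$ we have $\re w\leq-t$ in the first case and $\re w\geq t$ in the second. Hence $\abs{v/t}\leq c\kappa(t)\leq c\kappa(\abs{w})$ during that move. Neither move leaves $F$, and \eqref{eq:cusp} follows.

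  Fix a small $\eps>0$. By \eqref{eq:cusp}, $p+\eps\nu$ is an interior point of $F$. We also have $p-\eps\nu\in\Omega$, since otherwise \eqref{eq:cusp} would make $p$ an interior point of $F$. For $x$ near the origin in the real hyperplane orthogonal to the unit vector $\nu$, we may therefore define
  \[
    \varphi(x)=\min\set{t\in[-\eps,\eps]:p+x+t\nu\in F}\in(-\eps,\eps).
  \]
  Since segments in the direction $\nu$ do not leave $F$, the domain is given near $p$ by $t<\varphi(x)$.

  Let $d=\abs{x-\tilde x}>0$ be small, and set $t=d/(c\kappa(d))$. Then $d\leq t\leq c^{-1}d^{3/4}$, so $t$ is small and $d\leq ct\kappa(t)$. Apply \eqref{eq:cusp} with $z=p+x+\varphi(x)\nu$ and $v=\tilde x-x$, and then exchange $x$ and $\tilde x$. Using \eqref{eq:kappa_sigma}, we find that
  \[
    \abs{\varphi(x)-\varphi(\tilde x)}\leq\frac{9d}{c\kappa(d)}\leq\frac{9\kappa(d)}{c}\sigma(d)\leq\sigma(d)
  \]
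  when $d$ is sufficiently small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counterexample}]
  By Lemmas \ref{lem:example_pseudoconvex} and \ref{lem:example_graph}, only \eqref{item:hull} remains. Fix $T>0$ with $8\kappa(T)\leq 1$. For $0<t\leq T$, consider the closed analytic annulus
  \[
    A_t=\set{w=t,\ z''=0,\ \abs{y}\leq 8\kappa(t)}.
  \]
  On $\partial A_t$ we have $\phi=\pm8\kappa(t)$ modulo $2\pi$, so $S=\sin(4\kappa(t))\geq 2\kappa(t)$. On the other hand, \eqref{eq:mu} and \eqref{eq:kappa} give
  \[
    Q^2=2\kappa(t)^2+t^{-1}\mu(8\kappa(t))^4\leq 2\kappa(t)^2+t^3\leq 3\kappa(t)^2.
  \]
  Hence $\partial A_t\subset\Omega$ for all $0<t\leq T$.

  Let $G$ be any pseudoconvex open set containing $\overline\Omega$. As $t\rightarrow 0^+$, the annuli $A_t$ converge to $\Gamma\subset\overline\Omega$, so $A_t\subset G$ for small $t$. By (A), $A_T\subset G$. If $(w_0,z_0'')$ lies in a sufficiently small ball centered at $(T,0)$, chosen independently of $G$, then the annulus $\set{w=w_0,\ z''=z_0'',\ \abs{y}\leq 8\kappa(T)}$ still has its boundary in $\Omega$. By (A) again, all of these annuli lie in $G$. Their union contains a fixed neighborhood of the point $z=(1,1+T,0)$. At this point $r=2T\kappa(T)^2>0$, so $z\notin\overline\Omega$, and \eqref{item:hull} follows.
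\end{proof}

\begin{rem}
  Holomorphic approximation also fails on this domain. If $f$ is holomorphic near $\overline\Omega$, then by Cauchy's theorem $\int_{\partial A_t}f\frac{dz_1}{z_1}$ is real-analytic in $t$ and vanishes for small $t$, so it vanishes at $t=T$. The branch $\abs{w}^{1/2}e^{i(\phi+y)/2}$ of $\sqrt{w}$ is holomorphic on $\Omega$ and continuous on $\overline\Omega$. It equals $-\sqrt{T}$ on the outer boundary circle of $A_T$ and $\sqrt{T}$ on the inner one, so its integral is $-4\pi i\sqrt{T}$. Hence it is not a uniform limit on $\overline\Omega$ of functions holomorphic near $\overline\Omega$.
\end{rem}

Finally, a single corner shows that the exponents in Theorem \ref{thm:exponents} are sharp.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
  Let $\Omega\subset\C$ be a bounded domain that agrees with $\set{\re z<\abs{\im z}\cot\gamma}$ near the origin and has smooth boundary elsewhere. Holomorphic coordinate changes preserve angles, so $\gamma(\Omega)=\gamma$. The origin and each short smooth boundary arc lie in the zero set of a strictly subharmonic function, so $\partial\Omega$ has Property $(P)$ by (D). For small $t>0$, both $\delta(t)$ and $\delta(-t)$ are comparable to $t$. Suppose that $\rho$ satisfies the conclusion of Theorem \ref{thm:exponents} for some positive exponents $\eta_\pm$.

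  Let $a=\frac{\pi}{2\gamma}$. The map $z\mapsto z^a$ carries a small exterior sector $\set{0<\abs{z}<R,\ \abs{\arg z}<\gamma}$ onto a half-disc. There $\rho^{\eta_+}$ becomes a bounded subharmonic function that tends to zero on the diameter. It is dominated by a multiple of the harmonic measure of the semicircle, which extends harmonically across the diameter by reflection. Hence $\rho(t)^{\eta_+}=O(t^a)$, and $\eta_+\geq\frac{\pi}{2\gamma}$.

  Now let $a=\frac{\pi}{2(\pi-\gamma)}$. The map $z\mapsto(-z)^a$ carries $\Omega\cap\set{\abs{z}<R}$ onto a half-disc, on which $-(-\rho)^{\eta_-}$ becomes a negative subharmonic function. By the Hopf lemma, $(-\rho(-t))^{\eta_-}\geq ct^a$ for some $c>0$ and all small $t>0$. Hence $\eta_-\leq\frac{\pi}{2(\pi-\gamma)}$.
\end{proof}

\end{document}
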